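\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Second decompositions of ternary nonics]{Jacobians and second decompositions of ternary nonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angelini and Chiantini showed that, in the span of $18$ suitably independent ninth powers of ternary linear forms, the forms with a second Waring decomposition of length at most $18$ lie in a hypersurface, birational image of the Grassmannian of lines in $\Pj^9$. We give a short proof, with no computer calculation and no construction of degenerations, valid for every set of points that satisfies their hypotheses. The birational map is explicit: the coefficients of the form are the reciprocals of $18$ Jacobians. Thus the map is a linear projection in the reciprocal coordinates. We prove that this amendment to the original statement is necessary.
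\end{abstract}

\maketitle

\section{Introduction}

Suppose that a complex form $T$ of degree $d$ is given together with a Waring expression
$$T=\lambda_1L_1^d+\dots+\lambda_rL_r^d,$$
where the $L_i$'s are linear forms. One would like to know whether $T$ has another expression with at most $r$ summands. If it has none, then $r$ is the rank of $T$, and $T$ is called identifiable.

For a general form of subgeneric rank the answer is known \cite{COVa}. For a specific form, Kruskal's criterion \cite{Kru} and its extensions \cite{COVb,AC20} give an answer when $r$ is small, by looking only at the set $A=\{L_1,\dots,L_r\}$. For ternary forms of degree $9$ they reach $r=17$, while the generic rank is $19$. In the remaining case $r=18$ the answer depends on the $\lambda_i$'s as well.

This case is the subject of the main theorem of Angelini and Chiantini \cite[Theorem 4.5]{AC}. A general pencil of sextics through $A$ has $18$ further base points, and the ninth powers of the two sets of points span spaces which meet in one form. This defines a rational map $f$ from the Grassmannian $\G(2,10)$ to the span of the $L_i^9$'s. Under explicit hypotheses on $A$, the theorem says that $f$ is a birational projection onto a hypersurface $\Theta$, and that $T$ is identifiable of rank $18$ when $T\notin\Theta$. The proof classifies the Hilbert functions of the union of two decompositions, by means of theorems of Davis. It then treats three special configurations by three different degenerations, based on liaison. Birationality is checked by computer, at a random set $A$. Liaison is applied to other degrees in \cite{CO,ACO}, but we know of no other proof of the theorem on nonics.

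We keep the map $f$ of \cite{AC}, and we prove the theorem (Theorem \ref{main} below) in three steps.
\begin{itemize}
\item By the Euler--Jacobi formula, $f$ is given by $\lambda_i=1/J_i$, where $J_i$ is the Jacobian of the pencil at $L_i$. Each $J_i$ is linear in the Pl\"ucker coordinates.
\item A tangent hyperplane to the image determines a skew form on the sextics through $A$. We show that the kernel of this form is the pencil, so that $f$ is birational.
\item Second decompositions are solutions of $55$ equations in $72$ unknowns, so they move in families of dimension at least $17$. Those which do not come from a pencil of sextics depend on at most $16$ parameters. Hence they are automatically limits of the others.
\end{itemize}
The last step treats shorter decompositions, and decompositions which meet $A$, together with all the others. No result of \cite{AC} is used.

One point of the statement must be corrected. In \cite[Theorem 3.11]{AC} the map $f$ is said to be a \emph{linear} projection of the Pl\"ucker embedding (we refer throughout to the arXiv version of July 2020). This is true in the coordinates $1/\lambda_i$, and false in the coordinates $\lambda_i$. In fact, for general $A$, no projection which is linear in the $\lambda_i$'s has image $\Theta$. The hypotheses, the map, the hypersurface and the criterion for identifiability remain those of \cite{AC}.

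Section \ref{sec:prel} lists the classical facts that we need. Birationality is proved in Section \ref{sec:pencils}, and the proof of the theorem is completed in Section \ref{sec:second}. Section \ref{sec:recip}, which is not part of the proof, justifies the correction.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We identify a linear form with its vector of coefficients in $\C^3$, and we use the same letter for the corresponding point of $\Pj^2$. The coordinate ring of this plane is $R=\C[x_1,x_2,x_3]$, and $x=(x_1,x_2,x_3)$. For triples of numbers or of forms, $a\cdot b$ and $a\times b$ are the usual bilinear dot and cross products.

Let $\nu_9$ be the Veronese map $L\mapsto L^9$. A finite set $A\subset\Pj^2$ is a \emph{decomposition} of $T$, of length $|A|$, if $T\in\langle\nu_9(A)\rangle$. It is \emph{non-redundant} if no proper subset is a decomposition of $T$. The \emph{Hilbert function} $h_A(d)$ is the rank of the evaluation map $R_d\to\C^A$. The \emph{Kruskal rank} $k_d(A)$ is the largest $k\le|A|$ such that any $k$ points of $A$ impose independent conditions on $R_d$.

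\subsection{Relations and the Hilbert function}
The Hilbert function of a finite set $Z$ increases strictly until it reaches $|Z|$. If $Z$ lies on two curves of degree $e$ with no common component, the Koszul resolution gives $h_Z(d)=|Z|$ for $d\ge 2e-2$.

A \emph{relation of degree $d$} on $Z$ is a vector $c\in\C^Z$ with $\sum c_PP^d=0$ or, equivalently,
$$\sum_{P\in Z}c_P\,g(P)=0\qquad\text{for all } g\in R_d.$$
If $D$ is a form of degree $e\le d$, then $(c_PD(P))$ is a relation of degree $d-e$. If all the $c_P$'s are non-zero, the images of $R_j$ and $R_{d-j}$ in $\C^Z$ are orthogonal for the non-degenerate form $\sum c_Pu_Pv_P$. Hence
\begin{equation}\label{orth}
h_Z(j)+h_Z(d-j)\le |Z|.
\end{equation}
This is the Cayley--Bacharach inequality of \cite{GKR}, which is also the starting point of \cite{AC}.

\subsection{The Euler--Jacobi formula}
If two forms $F,G$ vanish at $P\in\C^3\setminus\{0\}$, their gradients at $P$ are orthogonal to $P$. So there is a scalar $J_P(F,G)$ such that
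$$\nabla F(P)\times\nabla G(P)=J_P(F,G)\,P.$$
It is non-zero exactly when the two curves meet transversally at $P$. When $P=(1,*,*)$, it is the usual Jacobian with respect to $x_2,x_3$.

\begin{thm}[Euler--Jacobi, {\cite[Chapter 5, \S2]{GH}}]\label{EJ}
If two curves $F,G$ of degrees $a,b$ meet in a set $Z$ of $ab$ distinct points, then $(1/J_P(F,G))_{P\in Z}$ is a relation of degree $a+b-3$.
\end{thm}

For $a=b=6$ we have $h_Z(9)=55-2\cdot10=35$, so this is the only relation of degree $9$, up to a scalar.

\subsection{The Hilbert--Burch matrix}
The ideal $I$ of a finite set $A\subset\Pj^2$ has a graded free resolution $0\to E_1\to E_0\to I\to0$. In any such resolution, minimal or not, the generators of $I$ are the signed maximal minors of the matrix of $E_1\to E_0$, up to a common non-zero constant. If $h_A(d)=|A|$, then the minimal generators have degree at most $d+1$, and the minimal syzygies have degree at most $d+2$. See \cite[Chapters 3 and 4]{Eis}.

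\section{Pencils of sextics through $18$ points}\label{sec:pencils}

From now on, $A=\{L_1,\dots,L_{18}\}$ is a set of $18$ points such that
\begin{equation}\label{hyp}
k_4(A)=15,\qquad h_A(5)=18.
\end{equation}
The first condition means that no quartic contains $15$ points of $A$. Let $I$ be the ideal of $A$ and put $V=I_6$. Then $I_4=0$, $\dim I_5=3$, $\dim V=10$, and $V$ cuts out $A$ as a scheme. The Hilbert series of $R/I$ has numerator $1-3t^5-t^6+3t^7$, so the minimal resolution is
\begin{equation}\label{res}
0\to R(-6)^m\oplus R(-7)^3\to R(-5)^3\oplus R(-6)^{m+1}\to I\to 0,
\end{equation}
where $m$ is the dimension of the space of linear syzygies among the quintics.

\begin{rem}\label{m}
Every non-zero linear syzygy has rank $3$, as a tensor in $R_1\otimes I_5$. Otherwise it reads $\ell Q=\ell'Q'$ with $\ell,\ell'$ independent, and the quartic $Q/\ell'$ contains at least $17$ points of $A$. Since any pencil of $3\times3$ matrices contains a singular matrix, it follows that $m\le1$.
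\end{rem}

Write $J_i=J_{L_i}$. Let $\G=\G(2,V)$ be the Grassmannian of pencils $W=\langle F,G\rangle\subset V$, i.e.\ of lines in $\Pj^9$. It has dimension $16$. Define
\begin{align*}
\pi&:\G\dashrightarrow\Pj^{17}, & \pi(W)&=[J_1(F,G):\dots:J_{18}(F,G)],\\
f&:\G\dashrightarrow\langle\nu_9(A)\rangle, & f(W)&=\sum_{i=1}^{18}\frac{L_i^9}{J_i(F,G)}.
\end{align*}
The $J_i$'s are linear forms on $\Lambda^2V$, and they are non-zero because $V$ cuts out $A$. So $\pi$ is a linear projection of the Pl\"ucker embedding, and it is the expression of $f$ in the coordinates $1/\lambda_i$.

\begin{rem}\label{same}
By Bertini's theorem, the base locus of a general $W$ consists of $A$ and a set $B$ of $18$ further points. By Theorem \ref{EJ}, $f(W)$ is the intersection point of $\langle\nu_9(A)\rangle$ and $\langle\nu_9(B)\rangle$. Thus $f$ is the map introduced in \cite{AC}.
\end{rem}

For $F,G\in I$ and $g\in R$ we have $J_i(gF,G)=g(L_i)J_i(F,G)$. Hence $J=(J_1,\dots,J_{18})$ is defined on the exterior square $\Lambda^2I$ of the $R$-module $I$. The next lemma allows us to compute with syzygies instead of points. It uses the standard link between $\Lambda^2I$ and $\Tor$, see e.g.\ \cite[\S9]{EHU}.

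\begin{lemma}\label{wedge}
The map $J:(\Lambda^2I)_{12}\to\C^{18}$ is an isomorphism.
\end{lemma}

\begin{proof}
Fix $i$. Let $\ell,\ell'$ be linear forms which define $L_i$, and let $U_i$ be a quintic which vanishes at all the points of $A$ except $L_i$. Put $\eta_i=\ell U_i\wedge\ell'U_i$. Then $J(\eta_i)$ is a non-zero multiple of the $i$-th coordinate vector, so $J$ is onto.

Suppose $J(\eta)=0$. Since $U_iI\subset(\ell U_i,\ell'U_i)$, we have $U_i^2\eta=g\eta_i$ for some form $g$. Applying $J_i$, we get $g\in(\ell,\ell')$. But $\ell\eta_i=\ell'(\ell U_i\wedge\ell U_i)=0$, and similarly $\ell'\eta_i=0$. Thus $\eta$ is killed by $\sum_iU_i^2$, which is not a zero divisor on $R/I$. On the other hand, the split injection $F\wedge G\mapsto F\otimes G-G\otimes F$ embeds $\Lambda^2I$ in
$$\ker(I\otimes_R I\to I)=\Tor_1^R(I,R/I)\subset E_1\otimes_R R/I,$$
and the last module is free over $R/I$. Hence $\eta=0$.
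\end{proof}

So the hyperplanes of $\Pj^{17}$ correspond to the linear functionals $\psi\neq 0$ on $(\Lambda^2I)_{12}$. Each $\psi$ gives a skew form $\omega_\psi(H,H')=\psi(H\wedge H')$ on $V$. The affine tangent space to $\G$ at $W$ is $W\wedge V$, and $\psi$ vanishes on it if and only if $W\subset\ker\omega_\psi$. Since $\dim W\wedge V=17$, such a $\psi\ne0$ always exists.

\begin{defn}
A pencil $W$ is \emph{good} if the functional $\psi\neq0$ with $W\subset\ker\omega_\psi$ is unique up to a scalar, and satisfies $\ker\omega_\psi=W$.
\end{defn}

\begin{prop}\label{bir}
A general pencil is good, and the maps $\pi$ and $f$ are birational onto their images.
\end{prop}

It is enough to find \emph{one} good pencil. Indeed goodness is an open condition: it asks that $J$ be injective on $W\wedge V$, and that $\omega_\psi$ have rank at least $8$. By generic smoothness, for general $W$ the tangent space to the image at $\pi(W)$ is then the hyperplane $\psi=0$. So $\pi(W)$ determines $\psi$, and hence $W=\ker\omega_\psi$. (Uniqueness is deduced from a tangent hyperplane as in the theory of weak defectivity \cite{CC}.)

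We find a good pencil in two cases, according to the shape of \eqref{res}.

\subsection{Case 1}
\emph{Assume that $m=0$, and that the coefficients of the sextic generator $S$ in the three syzygies are independent linear forms.}

Let $Q=(Q_1,Q_2,Q_3)$ be a basis of $I_5$. For each $\ell\in R_1$ there is a unique $s_\ell\in R_2^3$ with $\ell S=s_\ell\cdot Q$. At a general point $p$ the three syzygies remain independent. So, as $\ell$ ranges over the linear forms vanishing at $p$, the vector $s_\ell(p)$ fills the plane orthogonal to $Q(p)$.

Take three general points $p_1,p_2,p_3$ as coordinate points, with indices modulo $3$. The vectors $Q(p_j)$ are independent, and $x_j=0$ is a general line through $p_{j+2}$. Hence
$$\gamma_j:=s_{x_j}(p_{j+2})\cdot Q(p_j)\ne0.$$
These numbers do not depend on the basis $Q$, which we choose so that $Q(p_j)$ is the $(j+1)$-th coordinate vector. Write $x_jS=\sum_ks_{j,k}Q_k$. Then
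\begin{equation}\label{gamma}
s_{j,j+1}(p_{j+2})=\gamma_j,\qquad s_{j,j+2}(p_{j+1})=0,
\end{equation}
where the second equality comes from evaluating $x_jS$ at $p_{j+1}$.

Put $H_j=x_jQ_j$. We claim that $W=\langle H_1-H_2,H_2-H_3\rangle$ is good. Let $\psi\ne0$ satisfy $W\subset\ker\omega_\psi$, so that $\chi=\omega_\psi(H_j,\cdot)$ does not depend on $j$. Since $H_k\wedge\ell Q_k=0$ in $\Lambda^2I$, the functional $\chi$ vanishes on $R_1I_5$. Therefore $\psi(x_j\ell\,Q_j\wedge Q_k)=0$ for all $j,k$ and all $\ell\in R_1$. This means that there are scalars $a_1,a_2,a_3$ with
\begin{equation}\label{a}
\psi(q\,Q_j\wedge Q_{j+1})=a_{j+2}\,q(p_{j+2})\qquad\text{for all }q\in R_2.
\end{equation}
They determine $\psi$, because $R_1S\subset R_2I_5$. By \eqref{gamma},
$$\chi(S)=\psi(Q_j\wedge x_jS)=\gamma_j\,a_{j+2}\qquad(j=1,2,3).$$
So $\psi$ is unique up to a scalar, and $\chi(S),a_1,a_2,a_3$ are all non-zero.

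By \eqref{a}, the space $R_1I_5$ is the orthogonal sum of its radical $\langle H_1,H_2,H_3\rangle$ and of the three non-degenerate planes $\langle x_{j+2}Q_j,\,x_{j+2}Q_{j+1}\rangle$. A vector of $\ker\omega_\psi$ is orthogonal to $H_1$, so it lies in $\ker\chi=R_1I_5$, and hence has the form $\sum b_jH_j$. It is also orthogonal to $S$, so $\sum b_j=0$. Thus $\ker\omega_\psi=W$.

\subsection{Case 2}
\emph{Assume that we are not in Case 1.} We need a smooth sextic.

\begin{lemma}\label{smooth}
The general member of any hyperplane $V'\subset V$ is smooth.
\end{lemma}

\begin{proof}
Write $V=V'\oplus\C G$. A fixed curve of $V'$, of degree $e$, would cut on $G$ a subscheme of $A$ of length $6e$. Then $A$ would have $6$ points on a line, $12$ on a conic or $18$ on a cubic, and in each case $15$ on a quartic. So the base locus of $V'$ is finite. By Bertini's theorem it suffices to find, for each base point $p$, a member which is smooth at $p$.

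If $p\in A$, this is clear, because the gradients at $p$ of the elements of $V$ span a plane. If $p\notin A$, then $V'$ consists of all the sextics through $A\cup\{p\}$. Choose three points of $A$ on three distinct lines through $p$. The quartics through $14$ of the other $15$ points span $R_4$, so one of them misses $p$. Multiply it by a conic through $p$ and the four remaining points of $A$. The conic is smooth at $p$, since these four points do not lie on two lines through $p$.
\end{proof}

We can choose the bases in \eqref{res} so that one sextic generator $G$ has coefficients $\ell_1,\ell_2,\ell_3$, with $\ell_3=0$, in the three syzygies of degree $7$. For $m=0$ this is our assumption. For $m=1$ the coefficients of the two sextic generators span a pencil of triples of linear forms, and the pencil contains a dependent triple.

Let $V'$ be the part of degree $6$ of the ideal generated by the other generators, and let $F\in V'$ be general. By Lemma \ref{smooth}, $F$ is smooth. For a suitable basis $Q$ of $I_5$, we have $x\cdot Q=F$ if $m=0$, and $x\cdot Q=0$ if $m=1$ (Remark \ref{m}). In both cases $Q_1,Q_2,Q_3,F,G$ generate $I$, with a $5\times4$ Hilbert--Burch matrix
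$$\begin{pmatrix}x&s_1&s_2&s_3\\ {*}&*&*&*\\0&\ell_1&\ell_2&0\end{pmatrix},$$
where $x$ and $s_i\in R_2^3$ are written as columns. Put $u=x\times s_3$. Deleting the fourth row, we find that, up to a constant,
$$F=(\ell_1s_2-\ell_2s_1)\cdot u.$$
As $F$ is irreducible, $\ell_1,\ell_2$ are independent, so they define a point $p_0$. As $F$ is not singular at $p_0$, we have $u(p_0)\neq0$. Moreover the entries of $u$ are independent: if $v\cdot u=0$ for a constant $v\neq 0$, then $u=q\,(x\times v)$ for a quadric $q$, which would divide $F$. Hence, for general points $p_1,p_2,p_3$,
\begin{equation}\label{three}
\text{any three of the vectors } u(p_0),\dots,u(p_3) \text{ are independent.}
\end{equation}

We look for a good pencil of the form $W_h=\langle F,\,G-h\cdot Q\rangle$, with $h\in R_1^3$. The module $N=I/(W_h)$ is the quotient of $R(-5)^3$ by $x$ and the three vectors $s_i+\ell_ih$. In particular $V/W_h=R_1^3/\C x$. The functionals $\psi$ with $W_h\subset\ker\omega_\psi$ are the functionals on
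$$(\Lambda^2N)_{12}=R_2^3\Big/\Big(x\times R_1^3+\sum_i(s_i+\ell_ih)\times\C^3\Big).$$
By the Koszul complex, the dot product with $x$ identifies $R_2^3/(x\times R_1^3)$ with $R_3$. So $\psi$ corresponds to a functional $\phi$ on $R_3$ which kills the nine entries of the vectors $x\times(s_i+\ell_ih)$. The form induced by $\omega_\psi$ on $R_1^3/\C x$ is
\begin{equation}\label{aron}
(k,k')\longmapsto\phi\big(\det(x,k,k')\big).
\end{equation}
(This is the skew form whose Pfaffian is the Aronhold invariant of $\phi$, by Ottaviani \cite{Ott}.) Thus $W_h$ is good if the nine cubics are independent and \eqref{aron} is non-degenerate.

Let $\kappa\in R_1^3$ be a linear map with eigenvectors $p_1,p_2,p_3$ and distinct eigenvalues. The entries of $x\times\kappa$ are a basis of the conics through $p_1,p_2,p_3$. Take $h=\kappa/t$. After rescaling, the nine cubics are the entries of
$$\ell_1\,(x\times\kappa)+t\,(x\times s_1),\qquad \ell_2\,(x\times\kappa)+t\,(x\times s_2),\qquad u.$$
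The two conditions are open in $t$, so we may check them at $t=0$.

There the first six cubics are independent, since a dependence would give a line through $p_1,p_2,p_3$. So they span the cubics through $p_0,\dots,p_3$, and the functionals which kill them are $\phi(g)=\sum_{j=0}^3a_jg(p_j)$. The last three cubics impose $\sum a_ju(p_j)=0$. By \eqref{three}, the solution is unique up to a scalar, so the nine cubics are independent, and all the $a_j$'s are non-zero. The form \eqref{aron} becomes
$$\sum_{j=0}^3a_j\det\big(p_j,k(p_j),k'(p_j)\big).$$
It is non-degenerate, because evaluation $R_1^3/\C x\to\bigoplus_{j=0}^3\C^3/\C p_j$ is an isomorphism: a linear map with four eigenvectors in general position is a scalar. So $W_{\kappa/t}$ is good for general $t$, and Proposition \ref{bir} is proved. \qed

\section{Nonics with a second decomposition}\label{sec:second}

Let $X$ be the variety of solutions $(\lambda,M)\in\C^{18}\times(\C^3)^{18}$ of
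\begin{equation}\label{X}
\lambda_1L_1^9+\dots+\lambda_{18}L_{18}^9-M_1^9-\dots-M_{18}^9=0
\end{equation}
such that all the $\lambda_i$'s are non-zero and $M_1\notin\bigcup_i\C L_i$. It is defined by $55$ equations in an open subset of $\C^{72}$. Therefore
\begin{equation}\label{krull}
\text{every irreducible component of $X$ has dimension at least $17$.}
\end{equation}

Given a point of $X$, collect the proportional terms of \eqref{X} and discard those which add up to zero. We get a relation $c$ of degree $9$, with no zero entry, on a set $Z$. Let $B$ be the set of points represented by the non-zero $M_j$'s. Then $A\setminus B\subset Z\subset A\cup B$, and $|A\setminus B|\ge|B\setminus A|\ge1$. Hence
\begin{equation}\label{half}
0<|Z|\le2\,|Z\cap A|\le36.
\end{equation}

\begin{prop}\label{dich}
The set $Z$ lies on no quartic. If it lies on no quintic, then it consists of $36$ points, it contains $A$, and it is the complete intersection of two sextics.
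\end{prop}

\begin{proof}
Put $a=|Z\cap A|$. If $a\le15$, then $h_Z(4)\ge a$ by \eqref{hyp}. Also $h_Z(5)>h_Z(4)$, since $h_Z(4)<|Z|$. So \eqref{orth} gives $|Z|>2a$, against \eqref{half}. Thus $a>15$, and $Z$ lies on no quartic.

If $Z$ lies on no quintic, then \eqref{orth} gives $|Z|\ge15+21$, so $|Z|=36$ and $a=18$. It also gives $h_Z(6)\le36-10=26$, so $Z$ lies on two independent sextics $F,G$. Suppose that their greatest common divisor $D$ has degree $e\geq 1$. As $e\le5$, the set $Z'=\{P\in Z:D(P)\ne0\}$ is non-empty, and it carries a non-zero relation of degree $9-e$. This is impossible, because $Z'$ lies on the coprime curves $F/D$ and $G/D$, and $9-e\ge2(6-e)-2$. So $F,G$ are coprime, and $Z=F\cap G$ by B\'ezout's theorem.
\end{proof}

In the remaining situation we regard $Z$ as a generalized divisor on a quintic, in the sense of \cite{Har86}. Only Serre duality is needed.

\begin{prop}\label{quintic}
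The set $X'\subset X$ of points for which $Z$ lies on a quintic has dimension at most $16$.
\end{prop}

\begin{proof}
Let $C$ be a quintic through $Z$. It is reduced, since $Z$ lies on no quartic. Let $\Ic_Z\subset\Oc_C$ be the ideal sheaf of $Z$. For $d\ge3$ we have $H^1(\Oc_C(d))=0$. So, by duality on $C$ \cite[III.7]{Har}, the space of relations of degree $d$ on $Z$ is
$$H^1(\Ic_Z(d))^\vee=\Hom(\Ic_Z(d),\Oc_C(2)),$$
compatibly with multiplication by forms. Thus $c$ corresponds to a map $\theta:\Ic_Z(7)\to\Oc_C$.

The map $\theta$ is injective. Otherwise it vanishes on a component of $C$, and the product $D$ of the equations of the other components satisfies $D\theta=0$. Then $c_PD(P)=0$ for all $P\in Z$, which is impossible since $\deg D\le4$.

So the image of $\theta$ is the ideal sheaf of a finite scheme $\Delta\subset C$, of length
$$\delta=\chi(\Oc_C)-\chi(\Ic_Z(7))=|Z|-35.$$
By \eqref{half}, it follows that $A\subset Z$ and $\delta\in\{0,1\}$. In particular $C$ belongs to the plane $\Pj(I_5)$.

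The pair $(Z,c)$ is determined by $C$, $\Delta$ and $\theta^{-1}\in\Hom(\Ic_\Delta,\Oc_C(7))$. This space is dual to $H^1(\Ic_\Delta(-5))$, so it has dimension $30+\delta$. The map $\theta^{-1}$ vanishes at the points of $A\setminus\Delta$. These conditions are independent, since they are already independent on $R_7$. The numbers of parameters are therefore bounded as follows:
$$\begin{array}{c|c|c|c}
\Delta&(C,\Delta)&\theta^{-1}&(Z,c)\\ \hline
\text{empty}&2&12&14\\
\text{a point outside }A&3&13&16\\
\text{a point of }A&2&14&16
\end{array}$$
If $\delta=1$, the $M_j$'s represent the $18$ points of $Z\setminus A$, and $(Z,c)$ determines $(\lambda,M)$ up to finitely many choices. If $\delta=0$, seventeen of the $M_j$'s represent the points of $Z\setminus A$. The last one is zero or represents a point of $Z$, which adds only one parameter.
\end{proof}

We can now prove the theorem of Angelini and Chiantini.

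\begin{thm}\label{main}
Let $T=\lambda_1L_1^9+\dots+\lambda_{18}L_{18}^9$ be a ternary nonic, and suppose that $A=\{L_1,\dots,L_{18}\}$ satisfies:
\begin{itemize}
\item[(i)] $A$ is a non-redundant decomposition of $T$;
\item[(ii)] $k_4(A)=15$;
\item[(iii)] $h_A(5)=18$.
\end{itemize}
Let $\Theta\subset\langle\nu_9(A)\rangle$ be the closure of the image of $f$, which depends only on $A$.
\begin{itemize}
\item[(a)] $\Theta$ is a hypersurface, and $f$ is a birational map from the Grassmannian of lines in $\Pj^9$ onto $\Theta$. In the coordinates $1/\lambda_i$, it is a linear projection of the Pl\"ucker embedding.
\item[(b)] If $T$ has a decomposition $B\neq A$ of length at most $18$, then $T\in\Theta$.
\end{itemize}
In particular, if $T\notin\Theta$, then $T$ has rank $18$ and $A$ is its only decomposition of length $18$.
\end{thm}

\begin{proof}
Part (a) is Proposition \ref{bir}, since $\dim\G=16$ and $\langle\nu_9(A)\rangle=\Pj^{17}$.

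At a point $(\lambda,M)$ of $X\setminus X'$, the set $Z$ is the complete intersection of two sextics $F,G\in V$, by Proposition \ref{dich}. Since $|Z|=36$, no $M_j$ represents a point of $A$, so $c_{L_i}=\lambda_i$. By Theorem \ref{EJ}, the form $\sum\lambda_iL_i^9$ is the point $f(\langle F,G\rangle)$ of $\Theta$. By \eqref{krull} and Proposition \ref{quintic}, $X\setminus X'$ is dense in $X$. Hence $\sum\lambda_iL_i^9\in\Theta$ at every point of $X$.

Now let $T$ and $B$ be as in (b). Absorbing the coefficients and allowing zero terms, write $T=\sum_{j=1}^{18}M_j^9$, where each non-zero $M_j$ represents a point of $B$. By (i), the $\lambda_i$'s are non-zero, and $A\cap B$ is not a decomposition of $T$. So some $M_j$, say $M_1$, represents a point outside $A$. Then $(\lambda,M)\in X$, and $T\in\Theta$.
\end{proof}

\begin{rem}
As observed in \cite{AC}, a general point of $\Theta$ has exactly two decompositions of length at most $18$. Indeed it has a second one by Remark \ref{same}. It does not come from $X'$, because the affine cone over $\Theta$ has dimension $17$. Finally, it comes from only one pencil, by (a).
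\end{rem}

\section{The reciprocal coordinates}\label{sec:recip}

We show that the words ``in the coordinates $1/\lambda_i$'' cannot be removed from Theorem \ref{main}.

\begin{rem}
The equations $J_i=0$ define $18$ distinct Schubert divisors of $\G$, which are irreducible. In the coordinates $\lambda_i$, the map $f$ is given by the products $\prod_{j\ne i}J_j$, which have no common component. So $f$ is defined by forms of degree $17$ in the Pl\"ucker coordinates. The proof of \cite[Theorem 3.11]{AC} computes the inverse image of a hyperplane $\alpha\lambda_{17}+\beta\lambda_{18}=0$. It finds the component $\alpha J_{18}+\beta J_{17}=0$, but it omits the divisors $J_1=0,\dots,J_{16}=0$, which $f$ contracts to points of the hyperplane.
\end{rem}

Nor can $f$ be replaced by another map.

\begin{prop}
For general $A$, the hypersurface $\Theta$ is not the closed image of any linear projection of $\G(2,10)$ to $\langle\nu_9(A)\rangle$.
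\end{prop}

\begin{proof}
Suppose that $\Theta$ is the closed image of a linear projection $\pi'$. The linear forms $n$ on the span pull back to a linear family of skew forms $\omega'_n$ on $\C^{10}$. Let $2r$ be their maximal rank. If $n$ is tangent to $\Theta$ at a general point $\pi'(W)$, then $W\subset\ker\omega'_n$. Adding a small multiple of a member which does not vanish on $\Lambda^2W$ raises the rank, so $\omega'_n$ has rank less than $2r$. Hence a non-zero Pfaffian of degree $r\le5$ vanishes on the dual variety $\Theta^\vee$. We show instead that $\Theta^\vee$ is a hypersurface of degree at least $81$.

Each $J_i$ is a skew form of rank $2$ on $V$, so
$$\Phi(y)=\operatorname{Pf}\Big(\sum_iy_iJ_i\Big)=\sum_{|K|=5}d_K\prod_{i\in K}y_i.$$
Here $d_K\ne0$ if no sextic of $V$ is singular at the five points $L_i$, $i\in K$. For general $A$ this holds for all $K$, because five general double points impose independent conditions on sextics \cite{AH}. Then $\Phi$ is irreducible, since a factorization would split the variables into two sets and force some $d_K$ to vanish.

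By Proposition \ref{bir}, the map which sends a good pencil $W$ to its functional $\psi=\sum y_iJ_i$ is birational from $\G$ onto $\{\Phi=0\}$. At a skew form with kernel $\langle F,G\rangle$, the differential of the Pfaffian is proportional to evaluation at $(F,G)$. Thus $\pi(W)=[\nabla\Phi(y)]$. The tangent hyperplane to $\Theta$ at $f(W)$ is $\sum y_i\,d(1/\lambda_i)=0$, so its coordinates are
$$n_i=y_i\,(\partial\Phi/\partial y_i)^2.$$

For $j\le4$ put $y_j=1/z_j$, and write
$$\Psi=z_1z_2z_3z_4\,\Phi=b+\sum_{j=1}^4z_jq_j+(\text{higher order in }z).$$
Here $b$ is a linear form in $y_5,\dots,y_{18}$ with no zero coefficient. Each $q_j$ is a non-zero quadric in the same variables with no square terms, so it is not divisible by $b$. On $\Psi=0$, up to a common factor,
$$n_j=z_j^3\,(\partial\Psi/\partial z_j)^2\quad(j\le4),\qquad n_i=y_i\,(\partial\Psi/\partial y_i)^2\quad(i\ge5).$$
Normalize $y_{18}=1$ and take a general point of $\{z=0,\ b=0\}$. There $z_1,\dots,z_4$ and $y_6,\dots,y_{17}$ are local coordinates on $\Psi=0$. For $j\le 4$ the ratio $n_j/n_{18}$ is $z_j^3$ times a unit. For $6\le i\le17$ the ratio $n_i/n_{18}$ is a non-zero constant times $y_i$, modulo $(z_1,\dots,z_4)$. So these $16$ ratios define a finite map germ of degree $3^4$.

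It follows that $\Theta^\vee$ is a hypersurface. By biduality \cite[Chapter 1]{GKZ}, the Gauss map $\Theta\dashrightarrow\Theta^\vee$ is then birational. Hence the projection of $\Theta^\vee$ which forgets $n_5$ has degree at least $81$, and $\deg\Theta^\vee\ge81$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{AC20} E.~Angelini and L.~Chiantini, \emph{On the identifiability of ternary forms}, Linear Algebra Appl. \textbf{599} (2020), 36--65.

\bibitem{AC} E.~Angelini and L.~Chiantini, \emph{Minimality and uniqueness for decompositions of specific ternary forms}, arXiv:2007.10165; published in Math. Comp. \textbf{91} (2022), 973--1006.

\bibitem{ACO} E.~Angelini, L.~Chiantini, and A.~Oneto, \emph{Waring decompositions of special ternary forms with different Hilbert functions}, arXiv:2303.06780.

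\bibitem{CC} L.~Chiantini and C.~Ciliberto, \emph{On the concept of $k$-secant order of a variety}, J. London Math. Soc. \textbf{73} (2006), 436--454.

\bibitem{CO} L.~Chiantini and G.~Ottaviani, \emph{A footnote to a footnote to a paper of B.~Segre}, arXiv:2103.04659.

\bibitem{COVa} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4021--4042.

\bibitem{COVb} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{Effective criteria for specific identifiability of tensors and forms}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 656--681.

\bibitem{Eis} D.~Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Math. 229, Springer, 2005.

\bibitem{EHU} D.~Eisenbud, C.~Huneke, and B.~Ulrich, \emph{The regularity of Tor and graded Betti numbers}, arXiv:math/0405373.

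\bibitem{GKZ} I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{GKR} A.~V. Geramita, M.~Kreuzer, and L.~Robbiano, \emph{Cayley--Bacharach schemes and their canonical modules}, Trans. Amer. Math. Soc. \textbf{339} (1993), 163--189.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Har} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{Har86} R.~Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986), 375--386.

\bibitem{Kru} J.~B. Kruskal, \emph{Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics}, Linear Algebra Appl. \textbf{18} (1977), 95--138.

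\bibitem{Ott} G.~Ottaviani, \emph{An invariant regarding Waring's problem for cubic polynomials}, Nagoya Math. J. \textbf{193} (2009), 95--110.

\end{thebibliography}

\end{document}
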